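# The exact dimension of the steep points of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen introduced the $f$-steep points of the Gaussian free field on $\mathbb R^\nu$ and bounded their Hausdorff dimension for a restricted class of test functions $f$. We determine the Hausdorff dimension of all four of Chen's steep point sets, for every test function of locally bounded variation. On a class larger than Chen's we make the formulas explicit, settle the critical cases for the steep, sub-steep and super-steep points, and compute packing dimensions. The dimension of the super-steep points is governed by a concave majorant of the variance, and can lie strictly between the known bounds.

## 1. Introduction

Fix $\nu\ge2$ and $Q=[-1,1]^\nu$. Let $\theta$ be the Gaussian free field on $\mathbb R^\nu$ with covariance $(I-\Delta)^{-1}$. For $0<t\le1$, let $\bar\theta_t(x)$ be its average over the sphere $\partial B(x,t)$, multiplied by
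$$w(t)=\frac{(t/2)^{\nu/2-1}}{\Gamma(\nu/2)\,I_{\nu/2-1}(t)} .$$
The function $w$ is smooth, positive and decreasing on $[0,1]$. By [8, Lemmas 2 and 4], $\bar\theta$ has a jointly continuous version and $\mathbb E\,\bar\theta_s(x)\bar\theta_t(x)=G(s\vee t)$, where $G=(2\pi)^{-\nu}|\mathbb S^{\nu-1}|\,K_{\nu/2-1}/I_{\nu/2-1}$. The Wronskian identity for the modified Bessel functions gives
$$-G'(t)=w(t)^2\,t^{1-\nu}/|\mathbb S^{\nu-1}|. \tag{1}$$

A *test function* is a function $f$ of locally bounded variation on $(0,1]$ such that $\Sigma_t=\int_t^1f^2|G'|\,ds\to\infty$ as $t\to0$. Put
$$X_t(x)=\int_1^tf(s)\,d\bar\theta_s(x),\qquad S(u)=\Sigma_{e^{-u}},\qquad \bar c=\limsup_{u\to\infty}\frac{S(u)}u,\qquad \underline c=\liminf_{u\to\infty}\frac{S(u)}u .$$
The Riemann–Stieltjes integral $X_t(x)$ is jointly continuous. Chen [8] defines four sets of points $x\in Q$ by conditions on $y(t)=X_t(x)/(\sqrt{2\nu}\,\Sigma_t)$ as $t\to0$.

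| Set | Name | Condition |
|---|---|---|
| $D$ | steep | $\lim y(t)=1$ |
| $D_{\inf}$ | sub-steep | $\liminf y(t)\ge1$ |
| $D_{\sup}$ | super-steep | $\limsup y(t)\ge1$ |
| $D_{\rm seq}$ | sequentially steep | $y(r_m)\to1$ for a given sequence $r_m\downarrow0$ |

We use the convention $\dim\emptyset=0$.

### Previous results

For $\nu=2$ and constant $f$, steep points are thick points, whose dimension was found by Hu, Miller and Peres [10]. Ambrose [1] recently showed that these thick points do not depend on the mollifier. Thick points for $\nu\ge3$ were treated in [7].

To my knowledge, the best results for general $f$ are those of [8]; all comparisons and statement numbers refer to its arXiv version. That paper considers the class $\mathcal C$ of left-continuous test functions such that $|f|$ is nondecreasing between consecutive jumps, and both $|f(t)|\sqrt{G(t)}$ and the number of jumps in $[t,1]$ grow at most like a power of $\log(1/t)$. Its main result, Theorem 7, states that for $f\in\mathcal C$, almost surely,
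$$\nu(1-2\bar c+\underline c)\le\dim_HD\le\dim_HD_{\inf}\le\nu(1-\bar c)\qquad\text{if }0<\underline c\le\bar c\le1,$$
$$\nu(1-2\bar c+\underline c)\le\dim_HD_{\sup}\le\nu(1-\underline c)\qquad\text{if }0<\underline c\le1 .$$
It also states that $D_{\inf}=\emptyset$ if $\bar c>1$, and that $D_{\sup}=\emptyset$ if $\underline c>1$.

The equality $\dim_HD=\nu(1-\bar c)$ is asserted in [8, Proposition 12(iii)], assuming that some sequence satisfies $m/\Sigma_{r_m}\to0$ and $\Sigma_{r_{m+1}}/\Sigma_{r_m}\to1$. Such a sequence always exists. However, the argument sketched there relies on independence over annuli whose disjointness requires $r_{m+1}\le r_m/2$. Together these conditions force $\Sigma_{t/2}\sim\Sigma_t$. This fails in Example 1 below, and for the step functions used in [8, §4.2].

### New results

Call $f$ *tame* if, for every $\varepsilon>0$,
$$|f(t)|+\operatorname{Var}_{[t,2t]}f=O(t^{\nu/2-1-\varepsilon})\qquad(t\to0).$$
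Every $f\in\mathcal C$ is tame, because $1/G(t)=O(t^{\nu-2})$ and $f$ has only polylogarithmically many monotone pieces in $[t,2t]$.

Let $\hat S_u$ be the least concave majorant of $S$ on $[0,u]$, and define
$$\Lambda(u)=\int_0^u\sqrt{\hat S_u'(v)}\,dv,\qquad c_*=\liminf_{u\to\infty}\Big(\frac{S(u)}{\Lambda(u)}\Big)^2 .$$

**Theorem A.** *Let $f$ be tame. Almost surely the following hold.*

1. *If $\bar c>1$, then $D=D_{\inf}=\emptyset$. If $0\le\bar c\le1$, both sets are dense in $Q$ and*
$$\dim_HD=\dim_HD_{\inf}=\nu(1-\bar c).$$
2. *If $c_*>1$, then $D_{\sup}=\emptyset$. If $0\le c_*\le1$, then $D_{\sup}$ is dense, has packing dimension $\nu$, and*
$$\dim_HD_{\sup}=\nu(1-c_*).$$
3. *If $\bar c<1$, then*
$$\dim_PD=\dim_PD_{\inf}=\nu\,\limsup_{u\to\infty}\frac1u\inf_{v\ge u}\big(v-S(v)\big).$$
4. *For any fixed sequence $r_m=e^{-u_m}\downarrow0$, put*
$$c_{\rm seq}=\inf_a\Big\{\limsup_{u\to\infty}\frac1u\int_0^ua^2\,dS\ :\ \int_0^{u_m}a\,dS\sim S(u_m)\Big\},$$
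*the infimum being over Borel functions $a$. Then $D_{\rm seq}=\emptyset$ if $c_{\rm seq}>1$, and $\dim_HD_{\rm seq}=\nu(1-c_{\rm seq})$ otherwise.*

Example 1 gives $f\in\mathcal C$ with $\dim_HD=\nu/10$, $\dim_PD=\nu/2$ and $\dim_HD_{\sup}=31\nu/40$. For this $f$, the lower bounds of [8, Theorem 7] are negative and its upper bound for $D_{\sup}$ is $36\nu/40$. Example 2 shows that Theorem A fails if tameness is weakened by any fixed power of $t$.

There is nevertheless a formula for every test function. Let $\mathcal R$ be the Hilbert space of real radial functions in $L^2(\mathbb R^\nu,d\xi)$. For $u\ge0$, let $P_u$ be multiplication by $1_{\{|\xi|\le e^u\}}$. Let $\Omega(r)$ be the mean of $\cos(r\zeta_1)$ over $\zeta\in\mathbb S^{\nu-1}$. Define elements of $\mathcal R$ by
$$\sigma_t(\xi)=\frac{w(t)\,\Omega(t|\xi|)}{(2\pi)^{\nu/2}\sqrt{1+|\xi|^2}},\qquad \phi_t=\int_1^tf(s)\,d\sigma_s,\qquad\Phi_u=\phi_{e^{-u}} .$$
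A *profile* is a real radial $h\in L^2_{\rm loc}(\mathbb R^\nu)$ with finite *cost*
$$c(h)=\limsup_{u\to\infty}\|P_uh\|^2/u .$$
We will see that $\langle h,\phi_t\rangle=\int h\phi_t\,d\xi$ converges absolutely. For each set $E$ in the table, let $\kappa(E)\in[0,\infty]$ be the infimum of $c(h)$ over the profiles for which $y(t)=\langle h,\phi_t\rangle/\Sigma_t$ satisfies the condition defining $E$.

**Theorem B.** *Let $f$ be any test function and let $E$ be any of the four sets. Almost surely, $E=\emptyset$ if $\kappa(E)>1$, and*
$$\dim_HE=\nu(1-\kappa(E))\qquad\text{if }\kappa(E)\le1 .$$
*If $\kappa(D_{\sup})\le1$, then $D_{\sup}$ is almost surely dense and has packing dimension $\nu$.*

Outside the cases stated in these theorems, we do not decide whether the zero-dimensional set obtained at $\kappa=1$ is empty.

Finally, let $\nu\ge3$ and $\Theta_t(x)=\bar\theta_t(x)/\sqrt{2\nu G(t)\log(1/t)}$. Following [8], call $x$ an *oscillatory $(\gamma_1,-\gamma_2)$-thick point* if $\limsup\Theta_t(x)\ge\gamma_1$ and $\liminf\Theta_t(x)\le-\gamma_2$. Call it a *lasting $\gamma$-thick point* if
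$$\limsup_{t\to0}\frac1{G(t)}\int_t^1 1_{\{\Theta_s(x)\ge\gamma\}}|G'(s)|\,ds>0 .$$
With $\gamma=\gamma_1\vee\gamma_2$, [8, Propositions 18 and 19] place both dimensions in $[\nu(1-2\gamma^2),\nu(1-\gamma^2)]$ when $\gamma\le1/\sqrt2$.

**Corollary C.** *For $0\le\gamma\le1$, both sets almost surely have Hausdorff dimension $\nu(1-\gamma^2)$.*

### Method and credit

We decompose the field by frequency rather than by radius. The lower bounds use Kahane's multiplicative chaos [11], a truncated second moment as in Berestycki [4], and the Cameron–Martin description of the rooted measure (see Shamov [13]). For the upper bounds we construct profiles from the field seen from an exceptional point.

The concave majorant is familiar from the maxima of generalized random energy models [5] and of scale-inhomogeneous free fields [2]. Attia and Barral [3] use scale-dependent tilts to obtain critical cases and packing dimensions for branching random walks.

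Constants $C$ may change from line to line.

## 2. Frequency estimates

We use the standard bounds $|\Omega|,|\Omega'|,|\Omega''|\le1$ and $|\Omega(r)|\le Cr^{-(\nu-1)/2}$.

Convolving a white noise with the inverse Fourier transforms of the elements of $\mathcal R$ gives centred, jointly Gaussian fields $Z_\psi$, linear in $\psi\in\mathcal R$, with
$$\mathbb E\,Z_\psi(x)Z_\chi(y)=\int\psi\chi\,\Omega(|\xi||x-y|)\,d\xi. \tag{2}$$
We work on a complete probability space. Fields whose symbols $\psi$ have disjoint supports are independent.

Comparing covariances, we may take $\bar\theta_t=Z_{\sigma_t}$. Thus $\langle\sigma_s,\sigma_t\rangle=G(s\vee t)$, and $g\mapsto\int g\,d\sigma$ is an isometry from $L^2(|G'|dt)$ into $\mathcal R$. Passing to the limit in Riemann sums gives $X_t(x)=Z_{\phi_t}(x)$ almost surely, and $\langle\phi_s,\phi_t\rangle=\Sigma_{s\vee t}$. For $\psi\in P_u\mathcal R$ we use the smooth version of $Z_\psi$.

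**Lemma 1.** *There is $C_0=C_0(\nu)$ such that the following hold for $u,\lambda\ge0$.*

*(a) If $e_1,\dots,e_d\in P_u\mathcal R$ are orthonormal and $q$ is a cube of side $e^{-u}$, then*
$$\mathbb P\Big(\sup_q\big(\textstyle\sum_iZ_{e_i}^2\big)^{1/2}>C_0\sqrt d+\lambda\Big)\le e^{-\lambda^2/2}.$$

*(b) If $\psi\in P_u\mathcal R$, then $\mathbb P\big(\sup_Q|Z_\psi|>(C_0\sqrt{1+u}+\lambda)\|\psi\|\big)\le e^{-\lambda^2/2}$.*

*Proof.* Every partial derivative of $y\mapsto Z_{e_i}(e^{-u}y)$ has variance at most $1$. Sobolev embedding on a unit cube gives $\mathbb E\sup_qZ_{e_i}^2\le C$. So the supremum in (a) has mean at most $C\sqrt d$. It is the supremum of the unit-variance Gaussian process $\sum a_iZ_{e_i}(x)$ over $|a|=1$ and $x\in q$. The Borell–TIS inequality gives (a). A union bound over $O(e^{\nu u})$ cubes gives (b). ∎

Put $\tau_v(\psi)=\sum_{n\ge0}\sqrt{2+v+n}\;\|(1-P_{v+n})\psi\|$.

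**Lemma 2.**

*(a) As $v\to\infty$, $\tau_v(\phi_t)\to0$ exponentially fast, locally uniformly in $t\in(0,1]$.*

*(b) If $f$ is tame and $\varepsilon>0$, then $\tau_{(1+\varepsilon)u}(\Phi_{u'})\le C_\varepsilon e^{-\varepsilon u/5}$ for $0\le u'\le u$.*

*(c) If $\psi=\int g\,d\sigma$ with $g$ supported in $(0,e^{-v}]$, then $\|P_u\psi\|\le Ce^{u-v}\|\psi\|$ for $u\le v$.*

*Proof.* The decay of $\Omega$ gives $\|(1-P_v)\sigma_t\|^2\le Ct^{1-\nu}e^{-v}$. Integration by parts gives
$$\phi_t=f(t)\sigma_t-f(1)\sigma_1+\int_t^1\sigma_s\,df(s),$$
and (a) follows. If $f$ is tame, splitting this integral into dyadic intervals yields
$$\|(1-P_v)\phi_t\|\le C_\varepsilon t^{-1/2-\varepsilon/4}e^{-v/2},$$
which implies (b).

For (c), note that $|\partial_s\sigma_s(\xi)|\le C$. By Cauchy–Schwarz and (1),
$$\|P_u\psi\|\le Ce^{\nu u/2}\int|g|\,ds\le Ce^{\nu(u-v)/2}\|\psi\|. \qquad∎$$

Suppose $\|P_uh\|^2\le K(1+u)$ for all $u$. Summing over frequency shells, using Cauchy–Schwarz and Lemma 1(b) respectively, gives
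$$|\langle h,(1-P_v)\phi_t\rangle|\le\sqrt K\,\tau_v(\phi_t),\qquad \mathbb E\sup_Q|X_t-Z_{P_v\phi_t}|\le C\tau_v(\phi_t). \tag{3}$$
Hence $\langle h,\phi_t\rangle$ converges absolutely and is continuous in $t$. Also, for each $t$, $Z_{P_n\phi_t}\to X_t$ uniformly on $Q$, both almost surely and in mean.

## 3. From profiles to points

**Proposition 3.** *Let $f$ be any test function, and let $h$ be a profile with*
$$\|P_uh\|^2\le u-u^{3/4}\quad\text{for all large }u. \tag{4}$$
*Then almost surely the set*
$$E_h=\Big\{x\in Q:\ X_t(x)=\sqrt{2\nu}\,\langle h,\phi_t\rangle+O\big(\sqrt{\Sigma_t\log\log\Sigma_t}\big)\text{ as }t\to0\Big\}$$
*is dense in $Q$, and*
$$\dim_HE_h\ge\nu(1-c(h)),\qquad\dim_PE_h\ge\limsup_{k\to\infty}\frac{-\log\pi_k}{k}.$$
*Here $k'=k+\lceil\sqrt k\,\rceil$, $\ p_k=\exp\big(-\nu k+\nu\|P_{k'}h\|^2+(k')^{2/3}\big)$, and $\pi_k=\sum_{j\ge k}p_j$.*

Condition (4) holds whenever $c(h)<1$. It implies $\sum p_k<\infty$.

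*Proof.* Put $A_n=\|P_nh\|^2$ and $\mathcal F_n=\sigma(Z_\psi:\psi\in P_n\mathcal R)$. For integers $L\ge1$, define
$$W_n(x)=\exp\big(\sqrt{2\nu}\,Z_{P_nh}(x)-\nu A_n\big),$$
$$W_n^L(x)=W_n(x)\,1\{W_m(x)\le Le^{\nu A_m+m^{2/3}}\text{ for all }m\le n\}.$$
The first is a martingale and the second is a supermartingale. So the measures $M_n=W_n\,dx$ and $M_n^L=W_n^L\,dx$ on $Q$ converge weakly, almost surely, to measures $M\ge M^L$.

*Step 1: truncation removes little mass.* Under $W_n(x)\,d\mathbb P$, for $m\le n$, the variable $\log W_m(x)-\nu A_m$ is centred Gaussian with variance $2\nu A_m\le C(m+1)$. Therefore
$$\mathbb E\big[W_n(x)-W_n^L(x)\big]\le\delta_L:=\sum_{m\ge0}\exp\Big(-\frac{(m^{2/3}+\log L)^2}{C(m+1)}\Big), \tag{5}$$
and $\delta_L\to0$ as $L\to\infty$.

*Step 2: a two-point estimate.* For $x\ne y$, let $k\ge0$ be the least integer with $|x-y|>e^{-k-1}$, and let $m=\min(n,k')$. Then
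$$W_n^L(x)W_n^L(y)\le Le^{\nu A_m+m^{2/3}}\,W_m(y)\cdot\frac{W_n(x)W_n(y)}{W_m(x)W_m(y)} .$$
The last factor is independent of $\mathcal F_m$. By (2), the logarithm of its mean is
$$2\nu\int_{e^m<|\xi|\le e^n}h^2\,\Omega(|\xi||x-y|)\,d\xi\le C\sum_{j\ge k'}A_{j+1}e^{-(j-k)/2}\le C .$$
This uses that $h$ is radial and that $\nu\ge2$. Thus $\mathbb E\,W_n^L(x)W_n^L(y)\le CLe^{\nu k}p_k$. The pairs with a given $k$ have Lebesgue measure $O(e^{-\nu k})$, so
$$\sup_n\mathbb E\,M_n^L(Q)^2\le CL\pi_0,\qquad \mathbb E\int M^L(B(x,e^{-k}))\,M^L(dx)\le CL\pi_k. \tag{6}$$
The second bound follows from Fatou's lemma and weak convergence, applied to the open set $\{|x-y|<e^{-k}\}$.

*Step 3: nondegeneracy.* By (5) and (6), $(M_n(Q))_n$ is uniformly integrable. So for each closed cube $q\subset Q$, the limit $\lim M_n(q)$ has mean $|q|$. Its positivity is a tail event for the independent continuous fields $Z_{(P_{n+1}-P_n)h}$. Hence $M(q)\ge\lim M_n(q)>0$ almost surely, and $M$ has full support. By (5) and Fatou's lemma, $\mathbb E(M-M^L)(Q)\le\delta_L|Q|$. So almost surely $M^L\neq0$ for some $L$.

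*Step 4: $M$ is carried by $E_h$.* Consider the probability measure $\mathbb Q(d\omega,dx)=|Q|^{-1}\mathbb P(d\omega)M(dx)$. By uniform integrability, its restriction to $\mathcal F_n\otimes\mathcal B(Q)$ is $|Q|^{-1}W_n(x)\,\mathbb P(d\omega)\,dx$. By the Cameron–Martin formula, under $\mathbb Q$ the family $(Z_{P_n\phi_t}(x))_t$ is Gaussian, with means $\sqrt{2\nu}\langle h,P_n\phi_t\rangle$ and covariances $\langle P_n\phi_s,P_n\phi_t\rangle$.

The $\omega$-marginal of $\mathbb Q$ is absolutely continuous with respect to $\mathbb P$. So the uniform convergence $Z_{P_n\phi_t}\to X_t$ also holds $\mathbb Q$-almost surely. It follows that, under $\mathbb Q$, the continuous process $X_t(x)-\sqrt{2\nu}\langle h,\phi_t\rangle$ is centred Gaussian with covariance $\Sigma_{s\vee t}$. The law of the iterated logarithm gives $M(Q\setminus E_h)=0$ almost surely. In particular, $E_h$ is dense.

*Step 5: dimensions.* By (6),
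$$\mathbb E\int\sum_{k\ge1}\frac{M^L(B(x,e^{-k}))}{k^2\pi_k}\,M^L(dx)<\infty .$$
So almost surely $M^L(B(x,e^{-k}))=O(k^2\pi_k)$ for $M^L$-almost every $x$. If $c(h)<1$, then $\pi_k\le e^{-\nu(1-c(h))k+o(k)}$. If $c(h)=1$, the Hausdorff bound is trivial.

A Borel set of positive measure on which the lower (respectively upper) local dimension of a finite measure is at least $s$ has Hausdorff (respectively packing) dimension at least $s$ [9, Proposition 2.3]. Applying this to a nonzero $M^L$ gives both bounds. ∎

## 4. Proof of Theorem B

If $h$ is one of the profiles in the definition of $\kappa(E)$, then $E_h\subset E$. So Proposition 3 gives $\dim_HE\ge\nu(1-\kappa(E))$ when $\kappa(E)<1$. This bound is trivial when $\kappa(E)=1$. It remains to prove the upper bounds, the emptiness statements, and the last assertion.

### 4.1 The sets $D$, $D_{\inf}$ and $D_{\rm seq}$

Each of these sets has the form
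$$E=\Big\{x:\ \operatorname{dist}\big(X_t(x)/(\sqrt{2\nu}\Sigma_t),J\big)\to0\text{ as }t\to0\text{ in }T\Big\},$$
where $J$ is $\{1\}$ or $[1,\infty)$, and $T$ is $(0,1]$ or $\{r_m\}$. By continuity of $X$, the set $\{(\omega,x):x\in E(\omega)\}$ is product measurable.

**Proposition 4.** *Let $0\le\beta\le\nu$. Suppose that with positive probability $E$ carries a probability measure $\mu$ with $\sup_{x,r}r^{-\beta}\mu(B(x,r))<\infty$. Then $\kappa(E)\le1-\beta/\nu$.*

*Proof.* We use the measurable projection and selection theorem [6, Chapter III]: a measurable subset of the product of a complete probability space and a Polish space has a measurable projection, and admits a measurable selection over that projection.

Apply it to the pairs $(\omega,\mu)$ such that $\mu(E(\omega))=1$ and $\mu(B(x,r))\le Kr^\beta$ for all open balls. For $K$ large, we obtain an event $H$ of positive probability and a measurable choice $\mu_\omega$ of such a measure for $\omega\in H$.

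By Egorov's theorem, the convergence defining $E$ is uniform on some set of pairs $(\omega,x)$ that has positive measure for $1_H\mathbb P(d\omega)\mu_\omega(dx)$. Let $\mathbb Q$ be the normalized restriction of this measure to that set.

Let $\psi\in P_u\mathcal R$ be a unit vector. Cover $Q$ by $O(e^{\nu u})$ cubes of side $e^{-u}$. Each has $\mu_\omega$-mass $O(e^{-\beta u})$, so Lemma 1(a) gives
$$\mathbb Q\big(|Z_\psi(x)|>C_0+\lambda\big)\le Ce^{(\nu-\beta)u-\lambda^2/2}.$$
Integrating this tail bound, we get $\mathbb E_{\mathbb Q}|Z_\psi(x)|\le\sqrt{2(\nu-\beta)u}+C$.

Apply the Riesz representation theorem on each $P_u\mathcal R$. This produces a profile $h$ with $c(h)\le1-\beta/\nu$ and
$$\sqrt{2\nu}\,\langle h,\psi\rangle=\mathbb E_{\mathbb Q}Z_\psi(x)\qquad\text{for all }\psi\in\textstyle\bigcup_uP_u\mathcal R .$$
The $\omega$-marginal of $\mathbb Q$ has bounded density, so (3) gives $\sqrt{2\nu}\langle h,\phi_t\rangle=\mathbb E_{\mathbb Q}X_t(x)$. Since $J$ is convex and the convergence is uniform, $\operatorname{dist}(\langle h,\phi_t\rangle/\Sigma_t,J)\to0$ along $T$. Hence $\kappa(E)\le c(h)$. ∎

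Taking $\beta=0$ and point masses shows that $E$ is almost surely empty if $\kappa(E)>1$. By Frostman's lemma [12, Theorem 8.8], every Borel set of Hausdorff dimension greater than $\beta$ carries a measure as in Proposition 4. So $\dim_HE\le\nu(1-\kappa(E))$ almost surely if $\kappa(E)\le1$.

### 4.2 The set $D_{\sup}$

The condition defining $D_{\sup}$ is not convex, so we cannot average. Define
$$\mathcal K=\{h:\|P_uh\|^2\le u\text{ for all }u\ge0\},\qquad N(\psi)=\sup_{h\in\mathcal K}\langle h,\psi\rangle,\qquad\rho=\limsup_{t\to0}\frac{N(\phi_t)}{\Sigma_t}\in[0,\infty].$$
If $c>0$ and $\|P_uh\|^2\le cu$ for all $u\ge u_0$, then $(1-P_{u_0})h\in\sqrt c\,\mathcal K$. Consequently
$$\langle h,\phi_t\rangle\le\sqrt c\,N(\phi_t)+\sqrt{cu_0\Sigma_t}. \tag{7}$$
In particular, $\kappa(D_{\sup})\ge\rho^{-2}$.

**Lemma 5.** *If $\rho>0$, there is a profile $h$ satisfying (4) with $\limsup\langle h,\phi_t\rangle/\Sigma_t\ge\rho$.*

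*Proof.* Choose $0<\rho_k<\rho$ with $\rho_k\to\rho$. Set $v_0=0$ and $t_0=1$. Given $v_{k-1}$ and $t_{k-1}$, use (3) to choose $u_k>v_{k-1}+1$ such that
$$N((1-P_{u_k})\phi_{t_{k-1}})\le1,\qquad v_{k-1}+(1-1/k)u\le u-u^{3/4}\quad\text{for }u\ge u_k .$$
Next choose $t_k$ with $\Sigma_{t_k}\ge k^2u_k$ and $N(\phi_{t_k})>\rho_k\Sigma_{t_k}+\sqrt{u_k\Sigma_{t_k}}$. Truncating a nearly optimal element of $\mathcal K$, we find $v_k>u_k$ and $h_k\in\mathcal K$, supported in $\{e^{u_k}<|\xi|\le e^{v_k}\}$, with $\langle h_k,\phi_{t_k}\rangle\ge\rho_k\Sigma_{t_k}$.

Let $h=\sum_k\sqrt{1-1/k}\;h_k$. By induction on $k$, we have $\|P_uh\|^2\le v_{k-1}+(1-1/k)u$ on $[u_k,u_{k+1}]$. So $h\in\mathcal K$ and (4) holds. Splitting at the frequencies $e^{u_k}$ and $e^{u_{k+1}}$ gives
$$\langle h,\phi_{t_k}\rangle\ge\sqrt{1-1/k}\,\rho_k\Sigma_{t_k}-\Sigma_{t_k}/k-1. \qquad∎$$

Use the profile $h/\rho$, or $\varepsilon h$ with $\varepsilon$ small if $\rho=\infty$. Together with (7), this shows
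$$\kappa(D_{\sup})=\rho^{-2}. \tag{8}$$
If $\rho\ge1$, these profiles satisfy (4), so $D_{\sup}$ is dense by Proposition 3. It is also a $G_\delta$ set, namely
$$\bigcap_n\bigcup_{t<1/n}\{X_t>(1-1/n)\sqrt{2\nu}\Sigma_t\}.$$
By Baire's theorem, every countable cover of it by closed sets contains a set with nonempty interior. Hence its packing dimension is $\nu$.

The next proposition completes the proof of Theorem B, because it gives $D_{\sup}\subset\mathcal E_c$ for every $0<c<\rho^{-2}$.

**Proposition 6.** *For each $c>0$ there is a random set $\mathcal E_c$ with the following properties, almost surely. It is empty if $c>1$, it has Hausdorff dimension at most $\nu(1-c)$ if $c\le1$, and*
$$\limsup_{t\to0}X_t(x)/\Sigma_t\le\sqrt{2\nu c}\,\rho\qquad\text{for all }x\in Q\setminus\mathcal E_c .$$

*Proof.* For $s=\Sigma_t$, write $\chi_s=\phi_t$ and $\tilde X_s=X_t$. These are well defined, since $f=0$ almost everywhere on any interval where $\Sigma$ is constant. The field $\tilde X$ is continuous, and $\|\chi_s-\chi_{s'}\|^2=|s-s'|$. By continuity it suffices to consider dyadic rationals $s\ge2$.

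Put $s_j=2^{-j}\lfloor2^js\rfloor$. Let $\Delta_1=P_1$, and $\Delta_j=P_{j^2}-P_{(j-1)^2}$ for $j\ge2$.

*Step 1: discretizing $s$ in each frequency block.* By Lemma 1(b) and Borel–Cantelli, almost surely there is $C_\omega$ such that, for all integers $i\ge j\ge1$ and $l\ge0$,
$$\sup_Q\big|Z_{\Delta_j(\chi_{(l+1)2^{-i}}-\chi_{l2^{-i}})}\big|\le C_\omega2^{-i/2}\big(i+\log(l+1)\big).$$
Write $\chi_s-\chi_{s_j}$ as the finite sum $\sum_{i>j}(\chi_{s_i}-\chi_{s_{i-1}})$. Summing these bounds over $i>j\ge1$ gives, uniformly on $Q$,
$$\tilde X_s(x)=\sum_{j\ge1}Z_{\Delta_j\chi_{s_j}}(x)+O(\log s). \tag{9}$$

*Step 2: the exceptional set.* Let $e_{j,s}$ be $\Delta_j\chi_{s_j}$ divided by its norm, or $0$ if it vanishes. Put $R_{j,s}(x)=\sum_{i\le j}Z_{e_{i,s}}(x)^2$. This depends on $s$ only through $s_j$, which takes $4^j$ values for $0\le s<2^j$. Define
$$\mathcal E_c=\limsup_{j\to\infty}\Big\{x\in Q:\max_{s<2^j}R_{j,s}(x)>2\nu cj^2\Big\}.$$
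By Lemma 1(a), for large $j$ the expected number of grid cubes of side $e^{-j^2}$ meeting the $j$-th set is at most
$$C4^je^{\nu j^2}\exp\Big(-\tfrac12\big(\sqrt{2\nu c}\,j-C_0\sqrt j\big)^2\Big)=e^{(\nu(1-c)+o(1))j^2}.$$
If $c>1$, this is summable, so $\mathcal E_c=\emptyset$. If $c\le1$, it is summable after multiplication by $e^{-\beta j^2}$ for every $\beta>\nu(1-c)$. This gives the dimension bound.

*Step 3: a profile for each point.* Fix $x\notin\mathcal E_c$ and a large dyadic $s$. Let $j_0$ be the least integer with $2^{j_0}>s$, and put $h=\sum_jZ_{e_{j,s}}(x)\,e_{j,s}$. For $j\ge j_0$ we have $\|P_{j^2}h\|^2=R_{j,s}(x)\le2\nu cj^2$. Hence
$$\|P_uh\|^2\le2\nu c(1+1/j_0)^2u\qquad\text{for }u\ge j_0^2 .$$
Moreover,
$$\langle h,\Delta_j\chi_{s_j}\rangle=Z_{\Delta_j\chi_{s_j}}(x),\qquad|\langle h,\Delta_j(\chi_s-\chi_{s_j})\rangle|\le C(j\vee j_0)2^{-j/2}.$$
By (9) and the deterministic inequality (7),
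$$\tilde X_s(x)=\langle h,\chi_s\rangle+O(\log s)\le\sqrt{2\nu c}\,(1+1/j_0)N(\chi_s)+O(\sqrt s\log s).$$
Divide by $s$ and let $s\to\infty$. ∎

## 5. Proof of Theorem A

### 5.1 Reduction to one dimension

A *control* is a Borel function $a$ on $[0,\infty)$ with $A(u):=\int_0^ua^2\,dS=O(1+u)$.

**Lemma 7.** *Let $f$ be any test function, and let $a$ be a control with $A(u)\le K(1+u)$. There is a profile $h$ such that, for all $u\ge0$,*
$$\langle h,\Phi_u\rangle=\int_0^ua\,dS,\qquad\|P_uh\|^2\le A(u+\sqrt u)+C(\nu)K .$$

*Proof.* Let $h^v=\int_1^{e^{-v}}a(\log(1/s))f(s)\,d\sigma_s$. Then $\|h^{v'}-h^v\|^2=|A(v')-A(v)|$, and $\langle h^v,\Phi_u\rangle=\int_0^ua\,dS$ for $v\ge u$.

Put $z=u+\sqrt u$. Applying Lemma 2(c) to the increments of $h^v$ over $[z+n,z+n+1]$ gives
$$\|P_uh^v\|\le\sqrt{A(z)}+C\sum_{n\ge0}e^{-\sqrt u-n}\sqrt{K(2+z+n)} .$$
Squaring gives $\|P_uh^v\|^2\le A(z)+CK$, uniformly in $v$. The tails of the same series show that $h^v$ converges in $L^2_{\rm loc}$ to some $h$ as $v\to\infty$. The pairings converge by (3). ∎

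**Lemma 8.** *Let $f$ be tame, and suppose $\|P_uh\|^2\le cu+K$ for all $u$. There is a control $a$ such that, for every $\varepsilon>0$ and all $u\ge0$,*
$$A(u)\le(1+\varepsilon)cu+C,\qquad\Big|\int_0^ua\,dS-\langle h,\Phi_u\rangle\Big|\le C,$$
*where $C$ depends only on $\nu,f,c,K,\varepsilon$.*

*Proof.* Cut each interval $[n-1,n]$ into at most $1+nS(n)$ intervals of $dS$-mass at most $1/n$. Call the resulting points $0=v_0<v_1<\cdots$. Tameness and (1) give $S(u)\le e^{o(u)}$, so $v_i\le i\le e^{o(v_i)}$.

The vectors $\psi_i=\Phi_{v_i}-\Phi_{v_{i-1}}$ are orthogonal. Put
$$b_i=\frac{\langle h,\psi_i\rangle}{\|\psi_i\|+i^{-2}} .$$
Split $h$ at frequency $e^{(1+\varepsilon)v_m}$. Bessel's inequality, (3) and Lemma 2(b) give
$$\Big(\sum_{i\le m}b_i^2\Big)^{1/2}\le\|P_{(1+\varepsilon)v_m}h\|+Cm^{5/2}e^{-\varepsilon v_m/5}.$$
Therefore $\sum_{i\le m}b_i^2\le(1+\varepsilon)cv_m+C$.

Define $a=b_i/\|\psi_i\|$ on $(v_{i-1},v_i]$, with $a=0$ there if $\psi_i=0$. Over that interval,
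$$\int a^2dS=b_i^2,\qquad \int a\,dS=\langle h,\psi_i\rangle-b_ii^{-2}.$$
This gives the first claim. Since $|b_i|\le C\sqrt i$, it also gives the second claim at the points $v_i$.

Finally, let $u\in(v_{i-1},v_i]\subset[n-1,n]$. Then $|\int_{v_{i-1}}^ua\,dS|\le|b_i|n^{-1/2}\le C$. By (3) and Lemma 2(b),
$$|\langle h,\Phi_u-\Phi_{v_{i-1}}\rangle|\le\|P_{2n}h\|\,n^{-1/2}+C\le C. \qquad∎$$

For tame $f$ and each of the four sets $E$, Lemmas 7 and 8 give
$$\kappa(E)=\inf_a\Big\{\limsup_{u\to\infty}\frac{A(u)}u:\ y(e^{-u})=\frac1{S(u)}\int_0^ua\,dS\text{ satisfies the condition for }E\Big\}. \tag{10}$$
With Theorem B, this proves part 4.

### 5.2 Part 1

If $\bar c<\infty$, the control $a\equiv1$ shows that $\kappa(D)\le\bar c$. Conversely, $(\int_0^ua\,dS)^2\le A(u)S(u)$. So every control in (10) for $D_{\inf}$ has $A(u)\ge(1-o(1))S(u)$. Since $\kappa(D_{\inf})\le\kappa(D)$, both equal $\bar c$, and Theorem B applies.

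It remains to prove density when $\bar c\le1$. Put
$$\eta(u)=\sup_{v\ge u}(S(v)/v-1)_+,\qquad a(u)=\big(1-\eta(u)-u^{-1/5}\big)_+^{1/2}.$$
Then $a$ increases to $1$, so $\int_0^ua\,dS\sim S(u)$. Also $A(u)\le a(u)^2S(u)\le u-u^{4/5}$ for $u\ge1$. The profile given by Lemma 7 therefore satisfies (4), and $E_h\subset D$ is dense by Proposition 3.

### 5.3 Part 2

We first show that
$$\Lambda(u)=\max\Big\{\int_0^ua\,dS:\ A(v)\le v\text{ for all }v\le u\Big\}. \tag{11}$$
The function $S$ is Lipschitz and nondecreasing on $[0,u]$. Let $\lambda=(\hat S_u')^{1/2}$, which is nonincreasing. On each component of $\{\hat S_u>S\}$, the function $\lambda$ is constant, and $S=\hat S_u$ at the endpoints. Off this set, $S'=\lambda^2$ almost everywhere. Hence, for every Borel function $F\ge0$,
$$\int_0^vF(\lambda)\,dS\le\int_0^vF(\lambda(z))\lambda(z)^2\,dz,\qquad\text{with equality when }v=u .$$
It follows that $\{\lambda=0\}$ is $dS$-null. It also follows that $a=\lambda^{-1}1_{\{\lambda>0\}}$ satisfies the constraint in (11) and has $\int_0^ua\,dS=\Lambda(u)$.

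For any $a$ satisfying the constraint, monotonicity of $\lambda$ gives $\int_0^u\lambda a^2\,dS\le\int_0^u\lambda\,dz=\Lambda(u)$. By Cauchy–Schwarz,
$$\int_0^ua\,dS\le\Big(\int_0^u\lambda a^2dS\Big)^{1/2}\Big(\int_0^u\lambda^{-1}dS\Big)^{1/2}\le\Lambda(u).$$
This proves (11).

Extend the optimal control by zero, and apply Lemma 7 and then (7). We get
$$\Lambda(u)\le\sqrt{1+\varepsilon}\,N(\Phi_u)+C_\varepsilon\sqrt{S(u)} .$$

In the other direction, take $h\in\mathcal K$ and its control $a$ from Lemma 8. There is $z_0$, independent of $h$, such that $A(v)\le(1+2\varepsilon)v$ for $v\ge z_0$. So $a1_{[z_0,\infty)}/\sqrt{1+2\varepsilon}$ satisfies the constraint in (11), while $\int_0^{z_0}|a|\,dS\le C_\varepsilon$. Thus
$$N(\Phi_u)\le\sqrt{1+2\varepsilon}\,\Lambda(u)+C_\varepsilon .$$
These two inequalities give $\rho=\limsup\Lambda(u)/S(u)$. By (8), $\kappa(D_{\sup})=c_*$, and part 2 follows from Theorem B.

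### 5.4 Part 3

Let $d(u)=\inf_{v\ge u}(v-S(v))$ and $\alpha=\limsup d(u)/u$. Since $d$ is nondecreasing, the limsup may be taken along the integers. Since $\bar c<1$, there is $\delta>0$ with $v-S(v)\ge\delta v$ for all large $v$. Fix a small $\varepsilon>0$.

*Lower bound.* Apply Proposition 3 to the profile of the control $a\equiv1$. For $j\ge k$ with $k$ large, put $v=j'+\sqrt{j'}=j+o(j)$. Lemma 7 gives
$$\log p_j\le-\nu(v-S(v))+o(j)\le-\nu(1-\varepsilon)d(k)-\nu\varepsilon\delta j+o(j).$$
So $\pi_k\le C_\varepsilon e^{-\nu(1-\varepsilon)d(k)}$. Letting $\varepsilon\to0$ gives $\dim_PD\ge\nu\alpha$.

*Upper bound.* The set $D_{\inf}$ is covered by the sets
$$F_m=\{x:X_{e^{-v}}(x)\ge(1-\varepsilon)\sqrt{2\nu}\,S(v)\text{ for all }v\ge m\},\qquad m\ge1 .$$
For each large integer $k$, choose $v_k\ge k$ attaining $d(k)$. Then $S(v_k)\le v_k\le k/\delta$. Put $\psi_k=P_{(1+\varepsilon)v_k}\Phi_{v_k}$, so that $\|\psi_k\|^2\le S(v_k)$.

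By (3) and Lemma 2(b), $\sup_Q|X_{e^{-v_k}}-Z_{\psi_k}|\to0$ almost surely. So for large $k$ we have $Z_{\psi_k}>(1-2\varepsilon)\sqrt{2\nu}S(v_k)$ on $F_m$. By Lemma 1(a), the expected number of grid cubes of side $e^{-(1+\varepsilon)v_k}$ containing a point of $Q$ with this property is at most
$$\exp\big(\nu(1+\varepsilon)v_k-\nu(1-2\varepsilon)^2S(v_k)+O(\sqrt k)\big)\le\exp\big(\nu d(k)+C\varepsilon k\big)$$
for large $k$, with $C$ independent of $\varepsilon$.

These cubes have side at most $e^{-k}$. By Markov's inequality and Borel–Cantelli, every $F_m$ has upper box dimension at most $\nu\alpha+(C+1)\varepsilon$. Letting $\varepsilon\to0$ gives $\dim_PD_{\inf}\le\nu\alpha$. Theorem A is proved. ∎

## 6. Examples and the proof of Corollary C

**Example 1 (the earlier bounds are not sharp).** Fix $c>0$. Let $S(u)=cu$ on $[0,1]$ and $S(9^n)=c9^n$ for $n\ge0$. Let $S$ be constant on $[9^n,9^{n+1}-1]$ and affine on $[9^{n+1}-1,9^{n+1}]$. This is the variance function of
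$$f(t)=\big(S'(\log(1/t))/(t|G'(t)|)\big)^{1/2},$$
where $S'$ is the right derivative. By (1), $f\in\mathcal C$. Clearly $\bar c=c$ and $\underline c=c/9$.

For $u\in[9^n,9^{n+1}]$, write $S(u)=c9^n(1+z^2)$ with $0\le z\le\sqrt8$. The majorant $\hat S_u$ equals $cv$ on $[0,9^n]$ and is affine on $[9^n,u]$. So, uniformly in $z$,
$$\frac{\Lambda(u)}{S(u)}=\frac1{\sqrt c}\cdot\frac{1+\sqrt8\,z}{1+z^2}+o(1).$$
The last fraction has maximum $2$, attained at $z=1/\sqrt2$. Hence $c_*=c/4$. In particular, $D_{\sup}$ is nonempty exactly when $c\le4$, whereas the emptiness criterion of [8] requires $c>9$.

Now take $c=9/10$. For $u=y9^n$ with $1\le y\le9$, we have $d(u)/u=\min(y-0.9,\,0.9)/y$, whose maximum is $1/2$. Theorem A gives
$$\dim_HD=\nu/10,\qquad\dim_PD=\nu/2,\qquad\dim_HD_{\sup}=31\nu/40 .$$

**Example 2 (tameness is sharp on the scale of powers).** For $\beta,c>0$, let
$$f(t)=(-1)^{\lfloor t^{-\beta}\rfloor}\big(c/(t|G'(t)|)\big)^{1/2}.$$
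Then $S(u)=cu$ and $|f(t)|+\operatorname{Var}_{[t,2t]}f=O(t^{\nu/2-1-\beta})$. Since $|f|$ is increasing, the substitution $y=s^{-\beta}$ and the alternating series bound give $|\int_0^tf(s)\,ds|\le Ct^{\nu/2+\beta}$.

The profile of the control $a\equiv1$ is $h=-\int_0^1f(s)\,\partial_s\sigma_s\,ds$. Integrating by parts, and using $|\partial_s\sigma_s|\le C$ and $|\partial_s^2\sigma_s|\le C(1+|\xi|)$, we get
$$\|P_u(h-\phi_t)\|\le Ce^{\nu u/2}t^{\nu/2+\beta}(1+te^u).$$
Put $\eta=2\beta/(\nu+2)$ and $t=e^{-u/(1+\eta)}$. The right side is then bounded, so $c(h)\le c/(1+\eta)$. For $c<1+\eta$, Theorem B gives
$$\dim_HD\ge\nu\Big(1-\frac c{1+\eta}\Big)>\nu(1-\bar c).$$
If $1<c<1+\eta$, then $D$ has positive dimension although $\bar c=\underline c>1$.

**Proof of Corollary C.** By [7], the set $\{x:\limsup\Theta_t(x)\ge\gamma\}$ almost surely has Hausdorff dimension $\nu(1-\gamma^2)$ for $0\le\gamma\le1$. With the symmetry $\theta\mapsto-\theta$, this gives both upper bounds and settles the case $\gamma=1$.

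For the lower bounds, let $\gamma<b<1$ and take the test function $f\equiv1$. Then $X_t=\bar\theta_t-\bar\theta_1$ and $S(u)\sim G(e^{-u})\sim Ce^{(\nu-2)u}$. Put $u_n=n!$. Let $a=0$ on $[0,1]$, and let
$$a=(-1)^nb\sqrt{u_n/S(u_n)}\quad\text{on }(u_{n-1},u_n],\qquad n\ge2 .$$
For $u\in(u_{n-1},u_n]$,
$$A(u)\le b^2\Big(\sum_{j<n}u_j+u_n\frac{S(u)}{S(u_n)}\Big)\le(b^2+o(1))u .$$
Indeed, if $u\le u_n-\sqrt{u_n}$, the sum is $(1+o(1))u_{n-1}$ and the second term tends to $0$. Otherwise the bracket is at most $(1+o(1))u_n$, and $u_n\sim u$.

Lemma 7 gives a profile with $c(h)\le b^2$. By Proposition 3, $\dim_HE_h\ge\nu(1-b^2)$.

Let $x\in E_h$ and $t=e^{-(u_n-y)}$ with $0\le y\le1$. Both $\int_0^{u_{n-1}}|a|\,dS$ and the error term in the definition of $E_h$ are $o(\sqrt{u_nS(u_n)})$. Therefore, uniformly in $y$,
$$\Theta_t(x)=(-1)^nb\,e^{-(\nu-2)y/2}+o(1).$$
Taking $y=0$ shows that $x$ is an oscillatory $(\gamma_1,-\gamma_2)$-thick point.

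Now choose $y_0\in(0,1]$ with $be^{-(\nu-2)y_0/2}>\gamma$. Along $t=e^{-u_{2n}}$, the fraction in the definition of a lasting thick point is at least $1-e^{-(\nu-2)y_0}-o(1)$. So $x$ is also a lasting $\gamma$-thick point. Letting $b\downarrow\gamma$ completes the proof. ∎

## References

1. K. Ambrose, *Thick points of log-correlated Gaussian fields do not depend on the mollifier*, arXiv:2609.08132.
2. L.-P. Arguin and F. Ouimet, *Extremes of the two-dimensional Gaussian free field with scale-dependent variance*, ALEA 13 (2016).
3. N. Attia and J. Barral, *Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$*, Comm. Math. Phys. 331 (2014).
4. N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).
5. A. Bovier and I. Kurkova, *Derrida's generalized random energy models 2: models with continuous hierarchies*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).
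6. C. Castaing and M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.
7. L. Chen, *Thick points of high-dimensional Gaussian free fields*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018), 1492–1526.
8. L. Chen, *Steep points of Gaussian free fields in any dimension*, arXiv:1802.03034.
9. K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.
10. X. Hu, J. Miller and Y. Peres, *Thick points of the Gaussian free field*, Ann. Probab. 38 (2010), 896–926.
11. J.-P. Kahane, *Sur le chaos multiplicatif*, Ann. Sci. Math. Québec 9 (1985).
12. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
13. A. Shamov, *On Gaussian multiplicative chaos*, J. Funct. Anal. 270 (2016).
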